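# Sharp lifespans and the critical power for the strongly damped wave equation in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study small solutions of $u_{tt}-\Delta u-\Delta u_t=|u|^p$ in $\mathbb R^n$, $n\ge2$, without symmetry assumptions. For initial velocities of positive mean, we determine the order of the lifespan throughout the subcritical range. At the critical powers $10/3$ ($n=2$) and $7/3$ ($n=3$) we prove $\log T_\varepsilon\asymp\varepsilon^{-(p-1)\log p/\log(p/2)}$. For $n\ge4$ we prove that the Strauss exponent is critical for non-radial data, and that small solutions are global at the Strauss exponent itself.

## 1. Introduction

Let $n\ge2$, let $u_0,u_1\in C_c^\infty(\mathbb R^n)$ be real, and let $T_\varepsilon$ be the lifespan of the solution of
$$u_{tt}-\Delta u-\Delta u_t=|u|^p,\qquad (u,u_t)|_{t=0}=\varepsilon(u_0,u_1).\tag{1.1}$$
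Let $p_S(n)$ be the Strauss exponent, the positive root of $2+(n+1)p-(n-1)p^2$. Put
$$p_D(n)=\frac{n+1}{n-1}+\frac13,\qquad p_c(n)=\min\{p_D(n),p_S(n)\}.$$
Thus $p_c(2)=10/3$, $p_c(3)=7/3$, and $p_c(n)=p_S(n)\le2$ for $n\ge4$.

### Previous results

D'Abbicco and Reissig [DR] posed the problem of finding the critical exponent. Test functions give blow-up for $p\le\frac{n+1}{n-1}$ [DR, FH]. The best results known to us are the following.

- D'Abbicco [D] proved small data global existence for $p>p_D(n)$ and $u_0=0$. For $n=3$ see also [C3].
- Chen proved blow-up for $2<p\le p_c(n)$ and $\int u_1>0$, for $n=3$ in [C3] and for $n=2$ in [C2].
- For $n\ge4$ and **radial** data, Chen [C4] proved global existence for $p>p_S(n)$, and blow-up for $p<p_S(n)$ when $\int u_1>0$. The case $p=p_S(n)$ is stated there as open.

The blow-up theorems of [C2, C3, C4] do not estimate $T_\varepsilon$.

### New results

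Define
$$\nu=\frac{n-1}2,\quad a=n-\nu p,\quad \sigma=\nu-\frac1p,\quad \kappa=n-1-\frac2{p-1},\quad \gamma=a-\frac{p\sigma}2=\frac{3\nu}2\,(p_D-p).$$

**Theorem 1 (critical lifespan).** Let $n\in\{2,3\}$, $p=p_c(n)$ and $\int u_1>0$. There are $c,C>0$ such that, for all small $\varepsilon>0$,
$$\exp(c\,\varepsilon^{-\beta})\le T_\varepsilon\le\exp(C\varepsilon^{-\beta}),\qquad \beta=\frac{(p-1)\log p}{\log(p/2)}.$$

Here $\beta\approx5.50$ for $n=2$ and $\beta\approx7.33$ for $n=3$.

For $1<p<p_c(n)$ define $\gamma_0=0$ and $\gamma_{j+1}=\gamma+\frac p2\gamma_j$. Let $J$ be the least $j\ge0$ with $\gamma_j>\sigma$; we check below that it exists. Put $\iota=1$ if $J\ge1$ and $\gamma_{J-1}=\sigma$, and $\iota=0$ otherwise.

**Theorem 2 (subcritical lifespan).** Let $n\ge2$, $1<p<p_c(n)$ and $\int u_1>0$. For all small $\varepsilon>0$,
$$T_\varepsilon\asymp\Theta_\varepsilon:=\Big(\varepsilon^{p^J}\big(\log\tfrac1\varepsilon\big)^{\iota}\Big)^{-1/(\gamma_J-\kappa)}.$$

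For example:

- If $n=2$ and $2<p<(4+2\sqrt7)/3$, then $T_\varepsilon\asymp\varepsilon^{-4p(p-1)/(2+9p-3p^2)}$.
- If $n=3$ and $p=2$, then $T_\varepsilon\asymp\varepsilon^{-4}/\log(1/\varepsilon)$.

Since $J\to\infty$ as $p\uparrow p_c(n)$, there are infinitely many regimes in each dimension. The lower bounds in Theorems 1 and 2 need no sign condition.

**Theorem 3 (global existence, endpoint included).** Let $n\ge4$ and $p\ge p_S(n)$. Then $T_\varepsilon=\infty$ for all small $\varepsilon$. The same holds if $|u|^p$ is replaced by any locally Lipschitz $f(u)$ with $|f(u)|\le C|u|^{p_S(n)}$ for $|u|\le1$.

Theorems 1 and 2 sharpen the blow-up theorems of [C2, C3] to two-sided estimates. For $n\ge4$, Theorems 2 and 3 show that small data global existence holds **if and only if $p\ge p_S(n)$**. This removes radial symmetry from the small data theory of [C4] and settles its open case. The undamped equation, by contrast, blows up at $p_S(n)$ [YZ].

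### Method and credits

At time $t$ the wave front has width $\sqrt t$, so its amplitude is governed by the source produced before time $\sqrt t$. We prove matching upper and lower recursions that express this fact.

The propagator was written as an average of free wave propagators in [C4]; we use a smooth truncated variant. Lemma 3.1 is a localized endpoint form of the weighted Strichartz estimate of [GLS], proved in Tataru's hyperbolic coordinates [T]. Recursions from $\sqrt t$ to $t$ appear in [C2, C3], and a recursion for the source mass in cylinders appears in [C4]. We also use the Radon transform as in [YZ], and Levine's concavity functional [L].

### Conventions

Constants never depend on $\varepsilon$ or on the scales. The symbols $*$ and $*_x$ denote space-time and spatial convolution. With $\sigma_*=2\nu/(p+1)$, direct computation gives
$$a-\sigma=\frac{2+(n+1)p-(n-1)p^2}{2p}=(p-1)(\sigma-\kappa)=(p+1)(\sigma_*-\sigma),\qquad a-p\sigma=-(p-1)\kappa.\tag{1.2}$$
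Hence $\kappa<\sigma<\min(a,\sigma_*)$ for $p<p_S$, and these four numbers coincide for $p=p_S$.

For $p<p_c$ the sequence $\gamma_j$ increases. If it stayed at most $\sigma$, passing to the limit would give $p<2$ and $\gamma\le(1-p/2)\sigma$, that is, $a\le\sigma$. So $J$ is finite.

We use the weight
$$w(t,x)=1+\frac{(|x|-t)_+}{\sqrt{1+t}}.$$
It satisfies $w(t,x)\le w(s,y)\,w(t-s,x-y)$ for $0\le s\le t$.

## 2. The fundamental solution

Let $G$ and $E$ be the forward fundamental solutions of $\partial_t^2-\Delta-\Delta\partial_t$ and $\partial_t^2-\Delta$. For $t>0$,
$$E=c_n\chi_+^{-\nu}(t^2-|x|^2),$$
where $\chi_+^{\alpha}$ is the homogeneous distribution $s_+^\alpha/\Gamma(\alpha+1)$. The linear solution with data $(u_0,u_1)$ is
$$u_{\rm lin}(t)=G(t)*_x(u_1-\Delta u_0)+\partial_tG(t)*_xu_0.$$
Put $g_1=1$, $g_2=1+|\log|x||$, and $g_n=|x|^{2-n}$ for $n\ge3$.

**Lemma 2.1.** Let $n\ge1$. There is a real smooth function $k(\tau,z)$, supported in $\{\tau\ge1,\ |z|\le\tau/32\}$, such that
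$$G^\sharp(\tau)=\int k(\tau,z)E(\tau+z)\,dz,\qquad G^\flat=G-G^\sharp$$
have the following properties for all $N,i,j$.

(a) $|\partial_\tau^i\partial_z^jk|\lesssim\tau^{-i-(j+1)/2}(1+|z|/\sqrt\tau)^{-N}$. Also $\sqrt\tau\,k(\tau,\sqrt\tau z)\to(2\pi)^{-1/2}e^{-z^2/2}$ in $L^1(dz)$ as $\tau\to\infty$.

(b) $|G^\flat(\tau,x)|\lesssim(1+\tau+|x|)^{-N}g_n(x)$. For $\phi\in C_c^\infty$, also $|\partial_\tau G^\flat(\tau)*_x\phi|\lesssim(1+\tau+|x|)^{-N}$.

(c) $|G^\sharp|+\sqrt\tau\,|\partial_\tau G^\sharp|\lesssim\tau^{-\nu}(\sqrt\tau+|\tau-|x||)^{-\nu}w(\tau,x)^{-N}$.

*Proof.* Take an even $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$. Set
$$A(\tau,\rho)=\frac{\chi(\rho)e^{\tau h(\rho)}}{\sqrt{1-\rho^2/4}},\qquad h(\rho)=-\frac{\rho^2}2+i\rho\big(\sqrt{1-\rho^2/4}-1\big).$$
Write $A=\int k_0(\tau,z)e^{iz\rho}dz$. Since $A(\tau,-\rho)=\overline{A(\tau,\rho)}$, the function $k_0$ is real. For $\rho=|\xi|$,
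$$\chi\widehat G=\rho^{-1}\operatorname{Im}(e^{i\tau\rho}A)=\int k_0(\tau,z)\frac{\sin((\tau+z)\rho)}\rho\,dz.$$
For $\tau\ge1$, the functions $\tau^i(\partial_\tau^iA)(\tau,\rho/\sqrt\tau)$ are bounded in $\mathcal S(\mathbb R)$, and $A(\tau,\rho/\sqrt\tau)\to e^{-\rho^2/2}$. So (a) holds for $k=\vartheta(\tau)\chi(32z/\tau)k_0$, where $\vartheta$ is smooth, vanishes for $\tau\le1$ and equals $1$ for $\tau\ge2$.

For (b), write
$$\widehat{G^\flat}=(1-\chi)\widehat G+\int(k_0-k)\frac{\sin((\tau+z)\rho)}\rho\,dz.$$
The Schwartz seminorms of $k_0-k$ and of its $\tau$-derivative are $O((1+\tau)^{-N})$. The last term is even in $\rho$, so it has the same property as a function of $\xi$.

For $\rho\ge3$ we have $\widehat G=(e^{\lambda_+\tau}-e^{\lambda_-\tau})/(\lambda_+-\lambda_-)$. Here $\lambda_+\le-1$ is a symbol of order $0$, $\lambda_-\le-\rho^2/2$ has order $2$, and $\lambda_+-\lambda_-$ is elliptic of order $2$. On compact subsets of $\{\rho>0\}$ both roots have real part at most $-c$. Thus $(1-\chi)\widehat G$ and its $\tau$-derivative are symbols of orders $-2$ and $0$, with seminorms $O(e^{-c\tau})$. The standard kernel bounds for symbols give (b).

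For (c), use $E(t,x)=c_n(t+|x|)^{-\nu}\chi_+^{-\nu}(t-|x|)$ and rescale $z$ by $\sqrt\tau$. This gives
$$G^\sharp(\tau,x)=\tau^{-3\nu/2}\langle\chi_+^{-\nu}(y+\cdot),\phi_{\tau,x}\rangle,\qquad y=(\tau-|x|)/\sqrt\tau,$$
with $\phi_{\tau,x}$ bounded in $\mathcal S(\mathbb R)$. The pairing is $O((1+|y|)^{-\nu})$ and decreases rapidly as $y\to-\infty$. For $\partial_\tau G^\sharp$, replace $k$ by $(\partial_\tau-\partial_z)k$. ∎

In particular,
$$|u_{\rm lin}(t,x)|\lesssim(1+t)^{-\nu}\big(\sqrt{1+t}+|t-|x||\big)^{-\nu}w(t,x)^{-N}.\tag{2.1}$$

We use two further known facts.

**(P)** $G\ge0$ for $n\le3$. For $n=3$ this is [C3, Lemma 4.2]. The cases $n=1,2$ follow by integrating out variables; see also [C2, Lemma 3.2].

**(S)** For $2\le q\le\frac{2(n+1)}{n-1}$ one has $\|E(\tau)*_x\phi\|_q\lesssim\tau^{1-n(1-2/q)}\|\phi\|_{q'}$ [S].

**Local theory.** Let $f$ be locally Lipschitz with $f(0)=0$. A solution is a continuous function, bounded on compact time intervals, that satisfies $u=\varepsilon u_{\rm lin}+G*f(u)$.

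By Lemma 2.1, $\|(1+|x|)^NG(t)\|_1$ is locally bounded in $t$. Contraction therefore gives a unique maximal solution, and this solution is unbounded if $T_\varepsilon<\infty$. Gronwall's inequality with truncated weights shows that $(1+|x|)^Nu$ is bounded on compact time intervals, for every $N$.

Since $|\widehat G|\lesssim(1+|\xi|)^{-2}$ locally in time, $u\in C_tH^2$. The heat equation $(\partial_t-\Delta)u_t=\Delta u+f(u)$ then gives $u_t\in C_tH^1\cap L^2_{\rm loc}H^2$ and $u_{tt}\in L^2_{\rm loc}L^2$. This justifies the integrations by parts below. For $n=2,3$ we have $H^2\subset L^\infty$, so $T_\varepsilon$ is also the lifespan of the mild Sobolev solution of [C2, C3].

## 3. A localized endpoint estimate for free waves

In Sections 3 and 4, let
$$2<q<\frac{2(n+1)}{n-1},\qquad d=\nu\Big(1-\frac2q\Big),\qquad\text{so that } 0<d<\frac2q<1.$$
Put $\mathcal D(T,B)=\{T\le t+|x|<2T,\ B\le t-|x|<2B\}$.

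**Lemma 3.1.** If $F$ is supported in $\mathcal D(S,H)$, then
$$\|E*F\|_{L^q(\mathcal D(T,B))}\lesssim\Gamma\,\|F\|_{q'},\qquad \Gamma:=(TB)^{1/q-d}(SH)^{1/q}.$$

*Proof.* Inside the light cone write $(t,x)=e^\ell\Omega$ with $\Omega\in\mathbb H^n$, so that $dt\,dx=e^{(n+1)\ell}d\ell\,d\Omega$. Put $v=e^{\nu\ell}E*F$ and $g=e^{(\nu+2)\ell}F$. Then $(\partial_\ell^2+\Lambda^2)v=g$, where $\Lambda^2=-\Delta_{\mathbb H^n}-\nu^2\ge0$. Hence
$$v(\ell)=\int_{-\infty}^\ell V(\ell-\ell')g(\ell')\,d\ell',\qquad V(\ell)=\frac{\sin\ell\Lambda}\Lambda.$$
By the formula for $E$, the kernel of $V(\ell)$ is $c\,\chi_+^{-\nu}(\cosh\ell-\cosh r)$, where $r$ is the hyperbolic distance.

Let $A_\alpha\subset\mathbb H^n$ be the annulus about $(1,0)$ with radii $\alpha\ge0$ and $\alpha+1$. We claim that, uniformly in $\alpha,\alpha'$ and $\ell>0$,
$$\|V(\ell)\|_{L^{q'}(A_{\alpha'})\to L^q(A_\alpha)}\lesssim\min(\ell,1)^{2/q-2d}e^{-d\ell}.\tag{3.1}$$

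Take an even $\phi\in C_c^\infty(-1,1)$ of integral $1$. For $0<h\le h_0:=\frac12\min(\ell,1)$ put
$$V_h=\int\phi(y)V(\ell+hy)\,dy=\widehat\phi(h\Lambda)V(\ell).$$
In the kernel of $V_h$, substitute $\cosh(\ell+hy)=\cosh\ell+y'h\sinh\ell$. The map $y\mapsto y'$ has derivative comparable to $1$ and bounded higher derivatives. By homogeneity of $\chi_+^{-\nu}$, the kernel is $O((h\sinh\ell)^{-\nu})$. It vanishes for $r>\ell+h$.

The spectral theorem gives $\|V_{h/2}-V_h\|_{2\to2}\lesssim h$. By interpolation,
$$\|V_{h/2}-V_h\|_{q'\to q}\lesssim h^{2/q-d}(\sinh\ell)^{-d}.$$
Summing over $h=2^{-i}h_0$ proves (3.1) for $V-V_{h_0}$.

The same interpolation handles $V_{h_0}$ once we show that its norm from $L^2(A_{\alpha'})$ to $L^2(A_\alpha)$ is $O(h_0)$. For $\ell\le1$ this follows from the spectral theorem. For $\ell\ge1$ and $\Omega\in A_\alpha$ we have
$$|\{\Omega'\in A_{\alpha'}:r(\Omega,\Omega')\le\ell+1\}|\lesssim e^{2\nu\alpha'}e^{\nu(\ell-\alpha-\alpha')}.\tag{3.2}$$
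Indeed, if $\alpha,\alpha'\ge1$, the hyperbolic law of cosines shows that the angle between $\Omega$ and $\Omega'$ is $O(e^{(\ell-\alpha-\alpha')/2})$. Otherwise the set is empty unless $\alpha+\alpha'\le\ell+4$, and then (3.2) follows from $|A_{\alpha'}|\lesssim e^{2\nu\alpha'}$. The kernel is $O(e^{-\nu\ell})$, so Schur's test with (3.2) and its symmetric version gives the bound $O(1)$. This proves (3.1).

Each block $\mathcal D$ lies in the product of a unit $\ell$-interval and an annulus. On our two blocks, $\ell-\ell'=\frac12\log\frac{TB}{SH}+O(1)$. Since $d<2/q$, the right side of (3.1) is in $L^{q/2}$ near $0$. Young's inequality in $\ell$ gives $\|v\|_q\lesssim(SH/TB)^{d/2}\|g\|_{q'}$ on the output block. Finally, on the respective blocks,
$$\|E*F\|_q\asymp(TB)^{1/q-d/2}\|v\|_q,\qquad \|g\|_{q'}\asymp(SH)^{1/q-d/2}\|F\|_{q'}.\qquad∎$$

## 4. The estimate for damped waves

For dyadic $T\ge1$ let $I_T=[T-1,2T-1)$, and let $B_T$ be the least dyadic number that is at least $\sqrt T$. For dyadic $B\in[B_T,2T]$ define
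$$D_{T,B}=\begin{cases}\{t\in I_T,\ t-|x|\le B\},&B=B_T,\\ \{t\in I_T,\ B/2<t-|x|\le B\},&B>B_T.\end{cases}$$
These sets partition $[0,\infty)\times\mathbb R^n$, and
$$\iint_{D_{T,B}}w^{-n-1}\lesssim T^nB.\tag{4.1}$$

**Proposition 4.1.** Let $N\ge0$ and $N_0=3n+2$. If $F$ is supported in $D_{S,H}$ and $T\ge S$, then
$$\|w^N\,G*F\|_{L^q(D_{T,B})}\lesssim\Gamma\,(1+B/S)^{-2\nu/q}\log(2+S/B)\,\|w^{N+N_0}F\|_{q'}.$$

We shall use the identity
$$\Gamma\,(S/B)^{2\nu/q}=(TB)^{-\nu}(T^nB)^{1/q}(S^nH)^{1/q}.\tag{4.2}$$

*Proof.* Throughout, $(t,x)\in D_{T,B}$, $(s,y)\in D_{S,H}$ and $\tau=t-s$.

**Step 1: the kernel $G^\flat$.** Let $R=1+\tau+|x-y|$. The function $\sqrt{1+t}+(t-|x|)_+$ is Lipschitz, at least $1$, and comparable to $B$ on $D_{T,B}$. Hence $B/H$ and $H/B$ are $O(R)$. So are $T/S$, $B/S$ and $w(t,x)/w(s,y)$. Therefore
$$\Gamma(1+B/S)^{-2\nu/q}\gtrsim R^{-C}(SH)^{2/q-d}\ge R^{-C}.$$
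Since $q/2<\frac{n+1}{n-1}$, Lemma 2.1(b) gives $(1+\tau+|x|)^{C+N}G^\flat\in L^{q/2}(\mathbb R^{1+n})$. Young's inequality gives the estimate.

**Step 2: the kernel $G^\sharp$ when $B\ge64S$.** Here $\tau\asymp T$. If $|y|\le B/8$, then $\sqrt\tau+|\tau-|x-y||\gtrsim B$. If $|y|>B/8$, then $w(s,y)\gtrsim B/\sqrt\tau$. In both cases Lemma 2.1(c) yields
$$|G^\sharp(\tau,x-y)|\lesssim(TB)^{-\nu}w(t,x)^{-N-n-1}w(s,y)^{N+n+1+\nu}.$$
Hölder's inequality, (4.1) and (4.2) give the estimate.

**Step 3: the kernel $G^\sharp$ when $B<64S$.** We first split the source.

- If $H>B_S$, put $F_0=F$ and $r_0=0$.
- If $H=B_S$, let $F_j$, $j\ge0$, be the restriction of $F$ to $\{-jH<s-|y|\le(1-j)H\}$, and put $r_j=(j+1)H$.

Fix $j$ and write $\lambda=1+j$ and $r=r_j$. Then $0\le r\lesssim\lambda\sqrt S$. Where $F_j\ne0$, we have $w\asymp\lambda$ and $H/2<s+r-|y|\le2H$. Since $N_0\ge5$, it suffices to prove
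$$\|w^NG^\sharp*F_j\|_{L^q(D_{T,B})}\lesssim\lambda^{N+3}\,\Gamma\log(2+S/B)\,\|F_j\|_{q'}.\tag{4.3}$$

Use a dyadic partition of unity to write $G^\sharp=\sum_{L\ge1}G_L$, where $G_L=\zeta(\tau/L)G^\sharp$ and $\zeta\in C_c^\infty(1/2,2)$. Only $L\le4T$ contribute. If $T\ge8S$, only $L\ge T/2$ contribute.

*Terms with $L\le B/32$.* These occur only if $T\le4S$. On the support of $G_L$ we have $\tau+|x-y|\le B/4$. Considering $B=B_T$ and $B>B_T$ separately, we see that a nonzero contribution forces $H\ge B/4$ and $w(t,x)\lesssim\lambda$. In particular $\Gamma\gtrsim B^{4/q-2d}$.

By (S) and Young's inequality in time, $\|G_L*F_j\|_q\lesssim L^{4/q-2d}\|F_j\|_{q'}$. The exponent is positive, so the sum of these terms satisfies (4.3).

*Terms with $L>B/32$.* There are $O(\log(2+S/B))$ of these, so we estimate each separately. By Lemma 2.1(a),
$$\zeta(\tau/L)k(\tau,z)=\int e^{i\mu\tau}\widetilde k(\mu,z)\,d\mu,\qquad|\widetilde k|\lesssim\frac{L}{(1+L|\mu|)^2}\cdot\frac{K(z)}{(1+|z|/\sqrt L)^{N}},$$
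where $K(z)=L^{-1/2}(1+|z|/\sqrt L)^{-3}\mathbf 1_{|z|\le T/4}$. Consequently
$$G_L*F_j(t,x)=\iint\widetilde k(\mu,z)e^{i\mu t}v_\mu(t+z+r,x)\,dz\,d\mu,$$
where $v_\mu=E*\widetilde F_\mu$ and $\widetilde F_\mu(s+r,y)=e^{-i\mu s}F_j(s,y)$.

The source $\widetilde F_\mu$ is supported in $O(1)$ blocks $\mathcal D(S',H')$ with $S'\asymp S+r$ and $H'\asymp H$. Put $t'=t+z+r$. Where the integrand is nonzero,
$$T\lesssim t'+|x|\lesssim\lambda T,\qquad \frac H2\le t'-|x|\lesssim\lambda B\Big(1+\frac{|z|}{\sqrt L}\Big),\qquad w(t,x)\lesssim\lambda\Big(1+\frac{|z|}{\sqrt L}\Big).\tag{4.4}$$
Fix $\mu$. For dyadic $B'$, let $v_{B'}$ be the restriction of $|v_\mu|$ to the set where the first condition in (4.4) holds and $B'\le t'-|x|<2B'$. By Lemma 3.1,
$$\|v_{B'}\|_q\lesssim\lambda^2(B'/B)^{1/q-d}\,\Gamma\|F_j\|_{q'}.\tag{4.5}$$
It remains to show that
$$\sum_{B'}\Big\|\int K(z)v_{B'}(t+z+r,x)\,dz\Big\|_{L^q(D_{T,B})}\lesssim\lambda^3\Gamma\|F_j\|_{q'}.$$

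For the terms with $B'\ge B/16$, this follows from Minkowski's inequality and (4.5). Indeed, by (4.4), for fixed $z$ the sum of $(B'/B)^{1/q-d}$ over the relevant $B'$ is $O(\lambda(1+|z|/\sqrt L))$.

For $B'<B/16$ we have $K(z)\lesssim1/B$ wherever the integrand is nonzero:

- If $B>B_T$, then $z\le-B/4$, and $K(z)\le1/|z|$.
- If $B=B_T$ and $T\ge8S$, then $\sqrt L\asymp B$.
- If $B=B_T$ and $T\le4S$, then $H\ge B/4$, so $v_{B'}=0$.

For fixed $(t,x)$, the variable $z$ lies in an interval of length $B'$. Hölder's inequality with respect to $K(z)dz$ therefore bounds the term by $C(B'/B)^{1/q'}\|v_{B'}\|_q$. By (4.5) we are left with $\sum_{B'<B}(B'/B)^{1-d}$, which converges. ∎

## 5. Global existence and lower bounds for the lifespan

Let $1<p\le p_S(n)$ and $q=p+1$. Section 4 applies because $p_S(n)<\frac{n+3}{n-1}$. Assume $|f(u)|\lesssim|u|^p$ for $|u|\le1$. Fix $N\ge3n+3$ with $pN\ge N+N_0$, and put
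$$m(T)=\sum_B(T^nB)^{1/q}\|w^Nu\|_{L^q(D_{T,B})}^p.$$
For a nonnegative sequence $\bar m$ indexed by dyadic numbers, define
$$\mathcal M(T,B)=\varepsilon+\sum_{S\le T}\frac{\log(2+S/B)}{(1+S/B)^{\sigma_*}}\,\bar m(S),\qquad \mathcal R[\bar m](T)=T^a\sum_{\sqrt T\le B\le2T}B^{-p\sigma}\mathcal M(T,B)^p.$$

**Lemma 5.1.** There is $\delta_*>0$ with the following property. Let $\bar T$ be dyadic or infinite, and suppose that $\bar m>0$ satisfies
$$\mathcal R[\bar m](T)\le\delta_*\bar m(T)\quad(T\le\bar T),\qquad \varepsilon+\sum_{T\le\bar T}T^{-\sigma_*}\bar m(T)\le\delta_*.\tag{5.1}$$
Then $T_\varepsilon\ge2\bar T-1$, and $m(T)\le\bar m(T)$ for $T\le\bar T$.

*Proof.* Let $t_*<\min(T_\varepsilon,2\bar T-1)$, and compute $m$ with $u\mathbf 1_{t\le t_*}$ in place of $u$. These numbers are finite and continuous in $t_*$, and they vanish at $t_*=0$. Only finitely many are nonzero.

Suppose that $U:=\sup_{t\le t_*}\|u(t)\|_\infty\le1$, and put $F=f(u)\mathbf 1_{t\le t_*}$. Since $pq'=q$,
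$$\sum_H(S^nH)^{1/q}\|w^{N+N_0}F\|_{L^{q'}(D_{S,H})}\lesssim m(S).$$
By (2.1), (4.1), Proposition 4.1 and (4.2),
$$\|w^Nu\mathbf 1_{t\le t_*}\|_{L^q(D_{T,B})}\lesssim(T^nB)^{1/q}(TB)^{-\nu}\mathcal M(T,B),$$
with $\mathcal M$ formed from $m$. Inserting this in the definition of $m$ gives
$$m\le C\,\mathcal R[m].$$

Lemma 2.1 also gives $\sup_\tau\|G^\sharp(\tau)\|_q<\infty$ and $G^\flat\in L^1(\mathbb R^{1+n})$. Moreover $\int_{I_S}\|F(s)\|_{q'}ds\lesssim S^{-\sigma_*}m(S)$. Hence
$$U\le C\Big(\varepsilon+\sum_SS^{-\sigma_*}m(S)+U^p\Big).$$
Fix $\delta_1\le1$ with $C\delta_1^{p-1}\le1/4$. If $\delta_*$ is small, the bounds $m\le\bar m$ and $U\le\delta_1$ hold at $t_*=0$, and they imply $m\le\bar m/2$ and $U\le\delta_1/2$. Continuity in $t_*$ and the continuation criterion finish the proof. ∎

### Proof of Theorem 3

Apply Lemma 5.1 with $p=p_S(n)$, so that $a=\sigma=\sigma_*>0$. Take $\bar T=\infty$ and
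$$\bar m(2^l)=\varepsilon\,2^{l\sigma}(1+l)^{-A},\qquad A=\frac{2p+1}{p-1}>1.$$
For $T=2^l$ and $B\ge\sqrt T$,
$$B^{-\sigma}\mathcal M(T,B)\lesssim\varepsilon2^{-l\sigma/2}+\varepsilon(1+l)\sum_{i=0}^l2^{-\sigma(l/2-i)_+}(1+i)^{-A}\lesssim\varepsilon(1+l)^{2-A}.$$
The last step follows by splitting the sum at $i=l/4$. The restriction $B\ge\sqrt T$, which comes from the damping, is essential here.

There are $O(1+l)$ values of $B$, so
$$\mathcal R[\bar m](T)\lesssim\varepsilon^pT^\sigma(1+l)^{1+p(2-A)}=\varepsilon^{p-1}\bar m(T).$$
Also $\sum T^{-\sigma_*}\bar m(T)\lesssim\varepsilon$. Thus (5.1) holds for small $\varepsilon$. ∎

### The lower bound in Theorem 1

Here $p>2$, $a=p\sigma/2$ and $0<\sigma<\sigma_*$. Put $\theta=\log_2p>1$, so that $\beta=(p-1)\theta/(\theta-1)$.

The function $\varphi(x)=x^\theta-x$ satisfies $\varphi\ge-1$, $\varphi(y)\le\varphi(x)+1$ for $0\le y\le x$, and
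$$p\,\varphi(x/2)=\varphi(x)-(p/2-1)x.\tag{5.2}$$
Let $A$ be a large constant and assume $A\varepsilon^{p-1}\le1$. For real $l\ge0$ put $x_l=A\varepsilon^{p-1}l$ and $y_l=e^{\varphi(x_l)}$. Define
$$\bar m(2^l)=A\varepsilon^py_l,\qquad \bar T=2^{\bar l},\qquad \bar l=\lfloor c\,\varepsilon^{-\beta}\rfloor.$$
For $l\le\bar l$ and $c=c(A)$ small,
$$\frac{d}{dl}\log y_l\le\theta A^\theta c^{\theta-1}\le\frac\sigma2\log2.$$
Hence $y_i\le e\,y_{l/2}\,2^{\sigma(i-l/2)_+/2}$ for $i\le l\le\bar l$. For $T=2^l$ it follows that
$$\mathcal M(T,B)\lesssim\varepsilon+A\varepsilon^py_{l/2}\big(l+(B/\sqrt T)^{\sigma/2}\big).$$
Summing over $B$ and using (5.2), we get
$$\mathcal R[\bar m](T)\lesssim\varepsilon^p\big(1+(1+x_l)^py_{l/2}^p\big)\lesssim\varepsilon^py_l,$$
with constants independent of $A$. So the first condition in (5.1) holds for large $A$. The second holds for small $\varepsilon$, because $\bar m(T)\le A\varepsilon^pT^{\sigma/2}$. ∎

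### The lower bound in Theorem 2

Let $\bar T$ be the largest dyadic number not exceeding $\delta\Theta_\varepsilon$, where $\delta>0$ is a small constant.

*The case $J=0$.* Here $\kappa<\sigma<0$ and $\Theta_\varepsilon=\varepsilon^{1/\kappa}$. Take
$$\bar m(T)=A\varepsilon^pT^{a-p\sigma}=A\varepsilon(\varepsilon T^{-\kappa})^{p-1}.$$
For $\delta=\delta(A)$ small, $\sum_{T\le\bar T}\bar m(T)\le\varepsilon$. Then $\mathcal M\lesssim\varepsilon$ and $\mathcal R[\bar m]\lesssim\varepsilon^pT^{a-p\sigma}$. So (5.1) holds for large $A$ and small $\varepsilon$.

*The case $J\ge1$.* For $R\ge1$ put
$$P_j(R)=\varepsilon^{p^j}R^{\gamma_j}\quad(0\le j<J),\qquad P_J(R)=\varepsilon^{p^J}R^{\gamma_J}(\log2R)^\iota.$$
For $0\le j<J$ we have
$$T^a\sum_{\sqrt T\le B\le2T}B^{-p\sigma}P_j(B)^p\asymp P_{j+1}(T).\tag{5.3}$$
Indeed, the sum is geometrically decreasing if $\gamma_j<\sigma$, and its terms are equal if $\gamma_j=\sigma$. For large $T$, (5.3) remains true with the sum restricted to $B\le T^{3/4}$. By the definition of $\Theta_\varepsilon$,
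$$P_J(T)\lesssim\delta^{\gamma_J-\kappa}T^\kappa\quad(T\le\bar T),\qquad P_J(\bar T)\gtrsim_\delta\bar T^\kappa.\tag{5.4}$$

Take $\bar m=\sum_{j=1}^JA_jP_j$, put $A_0=1$, and fix $\sigma'$ with $\sigma<\sigma'<\min(\gamma_J,\sigma_*)$. The weight in $\mathcal M$ is $O((1+S/B)^{-\sigma'})$, and $0<\gamma_j<\sigma'$ for $1\le j<J$. Hence
$$\mathcal M(T,B)\lesssim\sum_{j<J}A_jP_j(B)+A_J(B/T)^{\sigma'}P_J(T).$$
By (5.3) and (1.2),
$$\mathcal R[\bar m]\le C\sum_{j<J}A_j^pP_{j+1}+CA_J^p\,(T^{-\kappa}P_J)^{p-1}P_J.$$
Choose $A_{j+1}=2CA_j^p/\delta_*$, and then choose $\delta$ small. By (5.4), the first condition in (5.1) holds. The sum in the second condition is $O(\varepsilon+\delta^{\gamma_J-\kappa})$, because $\kappa<\sigma_*$ and $\gamma_j<\sigma_*$ for $j<J$.

Lemma 5.1 gives $T_\varepsilon\gtrsim\Theta_\varepsilon$, together with the bound
$$m(T)\lesssim\sum_{j=1}^JP_j(T)\qquad(T\le\bar T).\tag{5.5}$$
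From now on $\delta$ is fixed. ∎

## 6. Upper bounds for the lifespan

Now let $f(u)=|u|^p$ and $\int u_1>0$. Suppose that the data are supported in $|x|\le R_0$, where $R_0\ge1$. Put
$$Q_R=[0,R]\times\{|x|\le R\},\qquad M(R)=\varepsilon+\iint_{Q_R}|u|^p.$$

### 6.1. Two test function inequalities

The first inequality is the standard test function bound; compare [FH, C4].

**Lemma 6.1.** If $R_0\le R<T_\varepsilon/2$, then $M(R)\lesssim R^\kappa$.

*Proof.* Let $\zeta$ be a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\Phi=(\zeta(t/R)\zeta(|x|/R))^l$ with an integer $l\ge3p'$. Then
$$\varepsilon\int u_1+\iint|u|^p\Phi=\iint u\,(\Phi_{tt}-\Delta\Phi+\Delta\Phi_t)\lesssim R^{-2+(n+1)/p'}\Big(\iint|u|^p\Phi\Big)^{1/p}.$$
Apply Young's inequality and use $n+1-2p'=\kappa$. ∎

For $0<\eta\le t/6$, let $\psi_{t,\eta}(x)$ be the normalized measure of
$$\{\omega\in\mathbb S^{n-1}:t-3\eta\le x\cdot\omega\le t-2\eta\}.$$
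This set lies in a spherical cap, which gives
$$0\le\psi_{t,\eta}\le1,\qquad\psi_{t,\eta}(x)\lesssim t^{-\nu}(|x|-t+3\eta)_+^\nu.\tag{6.1}$$

**Lemma 6.2.** There are $c_0,t_0>0$ with the following property. Let $F\ge0$ be bounded and rapidly decreasing in $x$ on $[0,t]\times\mathbb R^n$, and put $v=\varepsilon u_{\rm lin}+G*F$. If $t\ge t_0$ and $0<\eta\le t/6$, then
$$\int v(t)\,\psi_{t,\eta}\,dx\ge c_0\eta\Big(\varepsilon+\iint_{Q_\eta}F\Big).$$

*Proof.* Let $G_1$ be the kernel $G$ in dimension one. It is nonnegative by (P). We have
$$G_1^\sharp(\tau,r)=\frac12\int_{z>|r|-\tau}k(\tau,z)\,dz.$$
By Lemma 2.1, both $G_1^\sharp$ and $G_1$ are at least $1/5$ when $|r|\le\tau$ and $\tau$ is large. The first derivatives of $G_1^\sharp$ are $O(\tau^{-1/2})$.

Integration over the hyperplanes $x\cdot\omega=r$ turns convolution with $G$ into convolution with $G_1$. Thus, uniformly in $\omega$ and $r$,
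$$\int_{x\cdot\omega=r}v(t)=\varepsilon\Big(G_1^\sharp(t,r)\int u_1+O(t^{-1/2})\Big)+\iint G_1(t-s,r-y\cdot\omega)F(s,y)\,dy\,ds.$$
If $r\in[t-3\eta,t-2\eta]$ and $(s,y)\in Q_\eta$, then $|r-y\cdot\omega|\le t-s$ and $t-s\ge5t/6$. So the right side is $\gtrsim\varepsilon+\iint_{Q_\eta}F$. Integrate in $r$ and $\omega$. ∎

### 6.2. Approximate finite speed of propagation

For $n\ge4$ we cannot use (P). The next lemma controls the solution outside the light cone instead, even beyond the time range of Section 5.

**Lemma 6.3.** Let $n\ge4$, $1<p<p_S(n)$ and $0<\lambda\le1/2$. There are $\varepsilon_\lambda,C_\lambda>0$ such that, if $\varepsilon\le\varepsilon_\lambda$, $T\ge1$ and $T_\varepsilon>4T$, then
$$\int_{|x|\ge t+6\lambda T}|u(t,x)|\,dx\le C_\lambda\varepsilon\qquad(0\le t\le T).$$

*Proof.* Norms without a subscript are $L^2$ norms. Note that $p<2$ and $p<\frac{n+2}{n-2}$.

**Step 1.** We prove
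$$\int_0^T\|\nabla u\|^2dt\lesssim\varepsilon^2T.\tag{6.2}$$
The energy identity says that
$$\tfrac12\|u_t\|^2+\tfrac12\|\nabla u\|^2-\tfrac1{p+1}\int|u|^pu+\int_0^t\|\nabla u_t\|^2$$
is constant, hence $O(\varepsilon^2)$. On $[0,4T]$ define
$$\Psi=\|u\|^2+\int_0^t\|\nabla u\|^2+(4T-t)\|\nabla u(0)\|^2+A\varepsilon^2T^2,\qquad Z=\|u_t\|^2+\int_0^t\|\nabla u_t\|^2.$$
Then $\Psi'=2(u,u_t)+2\int_0^t(\nabla u,\nabla u_t)$, so $\Psi'^2\le4\Psi Z$. The equation and the energy identity give
$$\Psi''=2\|u_t\|^2-2\|\nabla u\|^2+2\int|u|^pu\ge(p+3)Z+(p-1)\|\nabla u\|^2-C\varepsilon^2.\tag{6.3}$$
Let $\alpha=(p-1)/4$, $A=\alpha C$ and $Y=\Psi^{-\alpha}$. Then
$$Y''\le\alpha C\varepsilon^2Y/\Psi\le Y/T^2.$$
Since $Y(4T)>0$, the maximum principle gives $Y(t)\ge Y(0)\sinh(4-t/T)/\sinh4$. Hence $\Psi\lesssim\Psi(0)\lesssim\varepsilon^2T^2$ on $[0,2T]$. Therefore
$$\int_0^{2T}(2T-t)^2\Psi''\,dt=-4T^2\Psi'(0)-4T\Psi(0)+2\int_0^{2T}\Psi\,dt\le C\varepsilon^2T^3.$$
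Together with (6.3), this proves (6.2).

**Step 2.** Let $W=e^{2\lambda\min(|x|,R)}$ and
$$\mathcal E=\int W(u_t^2+|\nabla u|^2+\lambda^4u^2),\qquad \mathcal F=\int W|\nabla u_t|^2.$$
Multiplying the equation by $Wu_t$ and using $|\nabla W|\le2\lambda W$, we obtain
$$\tfrac12\mathcal E'+\tfrac12\mathcal F\le(\lambda+3\lambda^2)\mathcal E+\int W|u|^p|u_t|.$$
Put $2^*=\frac{2n}{n-2}$ and define $r$ by $2/r=1-(p-1)/2^*$. Then $2<r<2^*$. By the Hölder and Sobolev inequalities, the last integral is at most
$$\|u\|_{2^*}^{p-1}\|W^{1/2}u\|_r\|W^{1/2}u_t\|_r\le\lambda^2(\mathcal E+\mathcal F)+C_\lambda\|\nabla u\|^{2(p-1)}\mathcal E.$$
Thus $\mathcal E'\le(2\lambda+8\lambda^2+C_\lambda\|\nabla u\|^{2(p-1)})\mathcal E$.

Since $p<2$, Jensen's inequality and (6.2) give $\int_0^T\|\nabla u\|^{2(p-1)}\lesssim\varepsilon^{2(p-1)}T$. For $\varepsilon\le\varepsilon_\lambda$, Gronwall's inequality yields $\mathcal E(t)\lesssim\varepsilon^2e^{2\lambda t+10\lambda^2T}$. Letting $R\to\infty$, we get
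$$\|e^{\lambda(|x|-t)}u(t)\|\le C_\lambda\varepsilon e^{5\lambda^2T}.$$
By the Cauchy–Schwarz inequality, the integral in the lemma is at most $C_\lambda\varepsilon T^\nu e^{-\lambda^2T}\lesssim_\lambda\varepsilon$. ∎

### 6.3. The lower recursion

**Lemma 6.4.** There are $c_1>0$ and $K_0\ge6$ such that
$$\int_{|x|\le2t}|u(t,x)|^p\,dx\ge c_1t^{a-1}\eta^{-p\sigma}M(\eta)^p\tag{6.4}$$
in each of the following cases.

(a) $n\in\{2,3\}$, $t_0\le t<T_\varepsilon$ and $\sqrt t\le\eta\le t/K_0$.

(b) $n\ge4$, $p<p_S(n)$, $K\ge K_0$, $K\eta\le t\le2K\eta$ and $T_\varepsilon>8K\eta$, provided that $\varepsilon$ and $1/\eta$ are small in terms of $K$.

The constant $c_1$ does not depend on $K$.

*Proof.* It suffices to show that
$$\int_{|x|\le t+K_0\eta}|u(t)|\,\psi_{t,\eta}\ge\frac{c_0}2\eta M(\eta).\tag{6.5}$$
Indeed, on this region $\psi_{t,\eta}\lesssim(\eta/t)^\nu$, and its support there has measure $O(t^{n-1}\eta)$. Hölder's inequality then gives (6.4).

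(a) Put $v=\varepsilon u_{\rm lin}+G*(|u|^p\mathbf 1_{Q_\eta})$. By (P), $u\ge v$. For $\xi=|x|-t\ge K_0\eta$, Lemma 2.1 and (2.1) give
$$|v(t,x)|\lesssim M(\eta)\,(t\xi)^{-\nu}(\xi/\eta)^{-n-1}.$$
By (6.1), it follows that $\int_{|x|\ge t+K_0\eta}|v|\psi_{t,\eta}\lesssim\eta M(\eta)/K_0$. For large $K_0$, Lemma 6.2 gives (6.5).

(b) Apply Lemma 6.3 with $T=2K\eta$ and $\lambda=1/(12K)$. For large $\eta$ it gives
$$\int_{|x|\ge t+\eta}|u|\le C_K\varepsilon\le\frac{c_0}2\eta M(\eta).$$
Lemma 6.2 with $v=u$ gives (6.5). ∎

### 6.4. The upper bound in Theorem 1

Put $Y(\tau)=M(2e^\tau)/\varepsilon$. This function is nondecreasing and at least $1$. Apply Lemma 6.4(a) with $\eta=2\sqrt t$, and integrate over $2\tau\le\log t\le2\tau+h$. Since $a=p\sigma/2$, we get
$$Y(2\tau+h)\ge c\,\varepsilon^{p-1}h\,Y(\tau)^p$$
whenever $\tau$ is large and $2e^{2\tau+h}<T_\varepsilon$.

Choose $h=e\,c^{-1}\varepsilon^{1-p}$ and $\tau_j=(2^{j+1}-1)h$, so that $\tau_{j+1}=2\tau_j+h$. Suppose that $j\ge1$ and $4e^{\tau_j}<T_\varepsilon$. Then $\log Y(\tau_{i+1})\ge1+p\log Y(\tau_i)$ for $i<j$. Together with Lemma 6.1 this gives
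$$p^{j-1}\le\log Y(\tau_j)\le\kappa\tau_j+\log(C/\varepsilon)\lesssim2^jh.$$
Hence $2^{j(\theta-1)}\le Ch$, where $\theta=\log_2p$. For the least $j\ge1$ violating this inequality, we must have $T_\varepsilon\le4e^{\tau_j}$. For that $j$,
$$\tau_j\lesssim h^{\theta/(\theta-1)}\asymp\varepsilon^{-\beta}.\qquad∎$$

### 6.5. The upper bound in Theorem 2

If $J=0$, Lemma 6.1 gives $\varepsilon\lesssim R^\kappa$ for $R_0\le R<T_\varepsilon/2$. As $\kappa<0$, we get $T_\varepsilon\lesssim\varepsilon^{1/\kappa}=\Theta_\varepsilon$.

Let $J\ge1$. Keep $\bar T\asymp\Theta_\varepsilon$ and $P_j$ from Section 5, and put $P=\sum_{j=0}^JP_j$.

**Step 1: $M(R)\gtrsim P(R)$ for $1\le R\le\bar T$.**

Let $T\le\bar T$ be large and dyadic, and let $\eta\in[\sqrt T,T^{3/4}]$ be dyadic. For $t\in I_T$, (6.1) shows that $\psi_{t,\eta}\lesssim(\eta/T)^\nu w^\nu$, and that $\psi_{t,\eta}=0$ on $D_{T,B}$ if $B\ge8\eta$.

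Put $N_1=\nu+n+1$ and $U_B=\|w^{N_1}u\|_{L^p(D_{T,B})}$. Integrate the inequality of Lemma 6.2, with $v=u$, over $I_T$. Hölder's inequality and (4.1) give
$$T^{a/p}\eta^{-\sigma}M(\eta)\lesssim\sum_{B\le4\eta}(B/\eta)^{1/p'}U_B.$$
By Young's inequality for sequences,
$$T^a\sum_\eta\eta^{-p\sigma}M(\eta)^p\lesssim\sum_BU_B^p=\iint_{I_T\times\mathbb R^n}w^{pN_1}|u|^p.$$
Since $N\ge N_1+n+2$, Hölder's inequality and (4.1) also give
$$\iint_{I_T\times\mathbb R^n}w^{pN_1+1}|u|^p\lesssim m(T).$$
Let $K\ge1$ and $4KT\le\bar T$. Splitting into the regions $w\le K$ and $w>K$, and using (5.5), we obtain
$$T^a\sum_{\sqrt T\le\eta\le T^{3/4}}\eta^{-p\sigma}M(\eta)^p\le CK^{pN_1}M(4KT)+\frac CK\sum_{j=1}^JP_j(T).\tag{6.6}$$

We now use induction on scales. For a small fixed $\alpha>0$, we have $P(R)\lesssim\varepsilon\le M(R)$ when $R\le R_1:=\varepsilon^{-\alpha}$. Put $R_{i+1}=R_i^{4/3}$, and suppose that $M\ge b_iP$ on $[1,\min(R_i,\bar T)]$, with $b_i>0$ independent of $\varepsilon$.

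For large $T\le R_{i+1}$, (5.3) shows that the left side of (6.6) is at least $c\,b_i^p\sum_{j=1}^JP_j(T)$. Choose $K$, depending only on $b_i$, so that the last term of (6.6) is absorbed. Since also $M\ge\varepsilon=P_0$, we get $M(4KT)\gtrsim_iP(T)$.

The function $M$ is nondecreasing, $P(2R)\lesssim P(R)$, and $P(R)\lesssim\varepsilon$ for bounded $R$. Therefore $M\ge b_{i+1}P$ on $[1,\min(R_{i+1},\bar T)]$, with $b_{i+1}>0$ independent of $\varepsilon$. Since $\bar T\le\varepsilon^{-C}$, the number of steps needed is bounded independently of $\varepsilon$. This completes Step 1.

**Step 2: conclusion.**

Take $\eta=\bar T$. By Step 1 and (5.4), $M(\eta)\gtrsim\eta^\kappa$. Fix $K\ge K_0$ and suppose that $T_\varepsilon>8K\eta$. For $\varepsilon$ small in terms of $K$, Lemma 6.4 applies to every $t\in[K\eta,2K\eta]$. Integrating (6.4), and using (1.2) and Lemma 6.1, we get
$$(K\eta)^\kappa\gtrsim M(4K\eta)\gtrsim(K\eta)^a\eta^{p(\kappa-\sigma)}=K^{a-\kappa}(K\eta)^\kappa.$$
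The constants do not depend on $K$. Since $a>\kappa$, this is impossible for a sufficiently large fixed $K$. Hence $T_\varepsilon\le8K\bar T\lesssim\Theta_\varepsilon$. ∎
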